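\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cn}{\underline{2}^n}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{Two Steenrod algebra actions on odd Khovanov homology}
\author{Claude}
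\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkar--Scaduto--Stoffregen associate to a link a sequence of spectra $\X_l$ which alternately refine even and odd Khovanov homology. We express every Steenrod square of $\X_l$ in terms of the Lipshitz--Sarkar squares and the sum $\beta$ of the even and odd Bockstein homomorphisms, and we prove that $\beta^4=0$ for every link. Hence the whole action of the Steenrod algebra has period four in $l$, and exactly two actions come from the odd theory. It also follows that the two Bocksteins generate an algebra of dimension eight, which Putyra and Shumakovitch had conjectured to be infinite. Finally, we show that mirroring turns $\X_l$ into the Spanier--Whitehead dual of $\X_{-l}$, which proves a conjecture of Sch\"utz.
\end{abstract}

\maketitle

\section{Introduction}

The stable homotopy type of Lipshitz and Sarkar \cite{LS} makes $\Kh(L;\F_2)$ a module over the Steenrod algebra. We write $\Sq^k$ for these operations and $\Sq=\sum_k\Sq^k$. Sarkar, Scaduto and Stoffregen \cite{SSS} added signs to the Burnside category construction of \cite{LLS}. Realizing a negative sign by a reflection in $l$ coordinates, they obtained a spectrum $\X_l(L)=\bigvee_j\X_l^j(L)$ for each $l\geq 0$. It refines even Khovanov homology if $l$ is even, and odd Khovanov homology \cite{ORS} if $l$ is odd. So the vector space $\Kh(L;\F_2)$ carries a sequence of total squares $\Sq_{(l)}$, beginning with $\Sq_{(0)}=\Sq$.

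In degrees one and two it is known how these compare. In degree one we find the Bockstein homomorphisms $\beta_e$ and $\beta_o$ of the even and odd complexes. In degree two, Sch\"utz \cite{Sch} constructed two link invariants $\Sq^2_0$ and $\Sq^2_1$ from the odd theory. Rajapakse \cite[Thm.1.6, Thm.1.7]{Raj} then proved that $\Sq^2_1=\Sq^2_{(1)}$ and $\Sq^2_0=\Sq^2_{(3)}$, and that $\Sq^2_{(l)}$ only depends on $l$ modulo $4$.

We extend this to the entire Steenrod algebra. Let $\beta=\beta_e+\beta_o$. The definition of $\X_l$ will be extended to negative $l$ in Section \ref{ss:thom}.

\begin{theorem}\label{thm:main}
For every link $L$ and every $l\in\Z$ we have
\[
\Sq_{(l)}=(1+\beta)^l\circ\Sq
\]
on $\Kh(L;\F_2)$. This action of the Steenrod algebra only depends on $l$ modulo $4$, and the four actions are different in general. In particular, the odd spectra give exactly two actions,
\begin{align*}
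\Sq^k_{(1)}&=\Sq^k+\beta\Sq^{k-1},\\
\Sq^k_{(3)}&=\Sq^k+\beta\Sq^{k-1}+\beta^2\Sq^{k-2}+\beta^3\Sq^{k-3},
\end{align*}
and Sch\"utz's operations are $\Sq^2_1=\Sq^2+\beta_o\beta_e$ and $\Sq^2_0=\Sq^2+\beta_e\beta_o$.
\end{theorem}

The first formula comes from a Thom isomorphism and holds for any functor to the signed Burnside category. On its own it gives $\Sq^k_{(l)}$ a period which grows with $k$. That the period is always four is a property of link diagrams, and most of the paper is spent on it.

\begin{theorem}\label{thm:bock}
For every link we have $\beta^4=0$. The algebra of operations on Khovanov homology generated by $\beta_e$ and $\beta_o$ is the $8$-dimensional algebra
\[
\F_2\langle \beta_e,\beta_o\rangle\big/\big(\beta_e^2,\ \beta_o^2,\ \beta_e\beta_o\beta_e\beta_o+\beta_o\beta_e\beta_o\beta_e\big).
\]
\end{theorem}

This algebra was introduced by Putyra and Shumakovitch \cite{PS}. They found that $\beta^3\neq0$ for the torus knot $T(5,6)$, and conjectured that $\beta^n\neq0$ for $T(2n-1,2n)$ for all $n$ \cite[Conj.3.8]{PS}. Theorem \ref{thm:bock} disproves this, as well as the integral version \cite[Conj.4.3]{PS}.

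For the proof we view the signs of the odd theory as a class $w\in H^1(Q;\F_2)$, where $Q$ is a cube complex whose vertices are the Khovanov generators. We show that $w^2$ is a linking number between charges on the black and the white regions of a checkerboard colouring. This linking class is induced from the generator of $H^2(S^2)$ by a construction which commutes with $\Sq^2$, so its square vanishes modulo $2$.

Unlike the even spectrum \cite{LLS}, the spectrum $\X_1$ is not turned into its dual by mirroring \cite[Thm.1.2]{Raj}. Sch\"utz conjectured that mirroring exchanges his two squares \cite[Conj.5.1]{Sch}. We prove this at the level of spectra.

\begin{theorem}\label{thm:dual}
Let $\overline{L}$ be the mirror of $L$. For all $l,j\in\Z$ the spectrum $\X^j_l(\overline{L})$ is Spanier--Whitehead dual to $\X^{-j}_{-l}(L)$. Under the usual pairing of $\Kh(L;\F_2)$ with $\Kh(\overline L;\F_2)$, each of the two odd Steenrod actions is dual to the other. In particular, $\Sq^2_\varepsilon$ is adjoint to $\Sq^2_{1+\varepsilon}$.
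\end{theorem}

We will see that $\X_{-1}(L)\simeq\X_{2^N-1}(L)$ if $N$ is at least the crossing number of $L$. So $\X_1(\overline L)$ is dual to $\X_l(L)$ for some positive $l\equiv 3\bmod 4$ depending on $L$, as asked in the second part of \cite[Qn.1.10]{Raj}. Duals of framed $1$-flow categories were recently constructed by Johnson \cite{Joh}, who lists joint work with Sch\"utz on the duality of the second squares as in preparation.

We also answer \cite[Qn.1.11]{Raj} by showing that $\X_2$ does not take split unions to smash products. We do not decide whether the homotopy type $\X_l(L)$ itself has period four \cite[Qn.1.8]{Raj}.

\section{Functors to the signed Burnside category}

\subsection{The cube complex of a functor}

Let $F\colon\cn\to\mathcal{B}_\sigma$ be a strictly unitary $2$-functor from the cube category to the signed Burnside category, see \cite[\S 3]{SSS}. It consists of finite sets $F_u$ for $u\in\{0,1\}^n$, correspondences $F_u\leftarrow F_{u,v}\to F_v$ with signs $\sigma\colon F_{u,v}\to\F_2$ for $u\geq v$, and associative bijections $F_{v,v'}\times_{F_v}F_{u,v}\cong F_{u,v'}$ under which signs add.

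If $u\geq u'\geq v'\geq v$, these bijections give a restriction map $F_{u,v}\to F_{u',v'}$. Let $Q(F)$ be the cube complex which has a copy of the face $[v,u]\subset[0,1]^n$ for each element of $F_{u,v}$, glued by the restriction maps. We direct edges from their lower to their upper end. The signs form a $1$-cocycle $\sigma$, and we call
\[
w=[\sigma]\in H^1(Q(F);\F_2)
\]
the \emph{sign class}.

The cochain complex $C^\ast(F;\F_2)$ has the vertices of $Q(F)$ as a basis, and its differential sends $y$ to the sum of the endpoints of the edges starting at $y$. Given a sign assignment $s$ on the cube, weighting edges by $(-1)^s$ or by $(-1)^{s+\sigma}$ gives two integral lifts $\delta_e$ and $\delta_o$. Their Bockstein homomorphisms are $\beta_e$ and $\beta_o$.

\begin{lemma}\label{lm:action}
If $w^k=0$, then $\beta^k=0$ on $H^\ast(F;\F_2)$.
\end{lemma}

\begin{proof}
For a cellular cochain $\varphi\in C^k(Q(F);\F_2)$ define an endomorphism of $C^\ast(F;\F_2)$ by $\hat\varphi(y)=\sum_q\varphi(q)\,\mathrm{top}(q)$, where $q$ runs over the $k$-cubes with bottom vertex $y$. The cubical cup product $(\varphi\cup\psi)(q)$ is the sum of $\varphi(q')\psi(q'')$ over the pairs of a front face $q'$ and the complementary back face $q''$ of $q$. Any two cubes with $\mathrm{top}(q')=\mathrm{bottom}(q'')$ arise in this way from a unique $q$. Hence $\widehat{\varphi\cup\psi}=\hat\psi\hat\varphi$.

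Let $\iota$ be the $1$-cochain with constant value $1$. Then $\hat\iota$ is the differential of $C^\ast(F;\F_2)$, and $\delta\varphi=\iota\cup\varphi+\varphi\cup\iota$. So cocycles give chain maps and coboundaries give null-homotopic maps. Finally, $\hat\sigma$ is the reduction of $(\delta_e-\delta_o)/2$, which induces $\beta$.
\end{proof}

\subsection{Realizations as Thom spectra}\label{ss:thom}

Let $G$ be a functor without signs, and think of $S^k$ as a box modulo its boundary. A \emph{spatial refinement} of $G$ is a homotopy coherent cube of spaces $\bigvee_{G_u}S^k$ whose maps collapse onto disjoint sub-boxes indexed by $G_{u,v}$ and rescale these onto their targets. Its iterated mapping cone, desuspended $k$ times, is a CW spectrum $|G|$ with one $|u|$-cell for each element of $G_u$. We use the following properties, see \cite[\S 4, \S 5]{LLS} and \cite[\S 4]{SSS}.
\begin{itemize}
\item[(R1)] Spatial refinements exist for large $k$. Any two give spectra which are equivalent by a map inducing the identity on cellular chains.
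\item[(R2)] A natural transformation $G\to G'$, that is, a functor on $\underline{2}^{n+1}$ with these two opposite faces, induces a cellular map $|G|\to|G'|$. Up to sign, its matrix entries count the elements of the correspondences from $G_u$ to $G'_u$.
\item[(R3)] Taking products of boxes, the smash product of refinements of $G$ and $G'$ is a refinement of $G\times G'$. Its realization is naturally equivalent to $|G|\wedge|G'|$.
\end{itemize}
For a signed functor $F$ and $l\geq0$, the spectrum $\X_l(F)$ is defined in the same way, except that sub-boxes with $\sigma=1$ are also reflected in $l$ fixed coordinates \cite[Rm.5.6]{SSS}. Property (R1) continues to hold.

Let $\tilde F$ be the unsigned functor with $\tilde F_u=F_u\times\F_2$ and $\tilde F_{u,v}=F_{u,v}\times\F_2$, where an element $a$ from $y$ to $y'$ lifts to elements from $(y,i)$ to $(y',i+\sigma(a))$. Its cube complex is the double cover of $Q(F)$ classified by $w$. Choose a refinement of $F$ with its signs forgotten, and use the same boxes on both sheets. Then $Y(F)=|\tilde F|$ is built from finitely many free $C_2$-cells. This is the unified spectrum of \cite{SSS}. We treat it as a spectrum with $C_2$-action, so an equivariant map is an equivalence if its underlying map is one. Let $\lambda$ be the sign representation of $C_2$.

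\begin{lemma}
For $l\geq0$ we have $\X_l(F)\simeq(Y(F)\wedge S^{l\lambda-l})_{hC_2}$.
\end{lemma}

\begin{proof}
Smash the refinement of $\tilde F$ with $S^{l\lambda}$ and divide by $C_2$. Using the sheet $i=0$, the space at $u$ becomes $\bigvee_{F_u}S^{k+l}$. A sub-box with $\sigma=1$ lands in the other sheet, and returning to the sheet $i=0$ reflects the last $l$ coordinates. So this cube is a refinement defining $\X_l(F)$. Both operations commute with mapping cones, and orbits agree with homotopy orbits as the action is free away from the basepoint.
\end{proof}

We take this formula as the definition of $\X_l(F)$ for $l<0$.

\begin{proposition}\label{prop:thom}
For all $l\in\Z$ the total square of $\X_l(F)$, as an operation on $H^\ast(F;\F_2)$, is $\Sq_{(l)}=(1+\beta)^l\Sq_{(0)}$. Furthermore, $\X_l(F)\simeq\X_{l+2^n}(F)$.
\end{proposition}

\begin{proof}
The cohomology of $\X_0(F)=Y(F)_{hC_2}$ is a module over $H^\ast(BC_2;\F_2)=\F_2[t]$. Multiplication by the Thom class $U$ of $l\lambda-l$ is an isomorphism onto the cohomology of $\X_l(F)$. On cellular cochains it is the identity of $C^\ast(F;\F_2)$. As $\Sq U=(1+t)^lU$, the Cartan formula gives $\Sq_{(l)}=(1+t)^l\Sq_{(0)}$. For $l=1$ the part of degree one reads $\beta_o=\beta_e+t$, so $t$ acts as $\beta$.

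The second statement is James periodicity. Write $Y=Y(F)$ and $N=2^n$, assume $n\geq1$, and let $S$ be the unit sphere of $(n+1)\lambda$. The cofibre $S^{(n+1)\lambda}\wedge Y$ of the projection $S_+\wedge Y\to Y$ is $n$-connected, and $Y$ has free cells of dimension at most $n$. So the projection has an equivariant section. Clifford multiplication trivializes $N\lambda$ over $S$, and we get an equivariant map
\[
Y\wedge S^{N\lambda}\to S_+\wedge Y\wedge S^{N\lambda}\cong S_+\wedge Y\wedge S^N\to Y\wedge S^N
\]
which is an isomorphism on integral homology.
\end{proof}

\subsection{The dual functor}

Write $\bar u=(1,\ldots,1)-u$. Define $F^\dagger$ by $F^\dagger_u=F_{\bar u}$ and $F^\dagger_{u,v}=F_{\bar v,\bar u}$, with the same signs and with source and target exchanged. We write $X^\vee$ for the Spanier--Whitehead dual of $X$.

\begin{proposition}\label{prop:dual}
For $l\in\Z$ we have $\X_l(F^\dagger)\simeq\Sigma^n\X_{-l}(F)^\vee$. On cellular chains with coefficients in $\F_2$, the cells of the two spectra form dual bases.
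\end{proposition}

\begin{proof}
We identify the double of $F^\dagger$ with $\tilde F^\dagger$. Let $H=(\tilde F\times\tilde F^\dagger)/C_2$, where $C_2$ acts diagonally. The product refinement in (R3) is invariant under $C_2$ and descends to a refinement of $H$. This gives a $C_2$-invariant map $Y(F)\wedge Y(F^\dagger)\to|H|$.

Let $G$ be the functor on $\cn\times\cn$ whose value at $(u,\bar v)$ is a point if $u\geq v$ and empty otherwise, with a one-point correspondence whenever both ends are non-empty. Its chain complex is the $n$-th tensor power of a complex $\Z\to\Z^2$, $1\mapsto(\pm1,\pm1)$, in degrees $2$ and $1$. So $|G|\simeq S^n$, and each cell $(u,\bar u)$ represents a generator of its homology.

Define a natural transformation $H\to G$ as follows. For $u\geq u'$ and $v'\geq v$, the correspondence from $H_{(u,\bar v)}=(\tilde F_u\times\tilde F_v)/C_2$ to $G_{(u',\bar v')}$ is $\tilde F_{u,v}/C_2$ if $u'\geq v'$, and empty otherwise. The structure bijections are induced by
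\[
\tilde F_{v',v}\times_{\tilde F_{v'}}\tilde F_{u',v'}\times_{\tilde F_{u'}}\tilde F_{u,u'}\cong\tilde F_{u,v},
\]
and are associative because those of $\tilde F$ are.

By (R1) and (R2) we obtain an invariant map $Y(F)\wedge Y(F^\dagger)\to S^n$. An $n$-cell $(y,y')\in\tilde F_u\times\tilde F_v$ has $|u|=|v|$, so it is mapped with degree $\pm1$ if $y=y'$ and with degree $0$ otherwise. The adjoint is therefore an equivariant equivalence $Y(F^\dagger)\to\Sigma^nY(F)^\vee$.

If $Z$ is built from finitely many free cells, the norm map gives $(Z^\vee)_{hC_2}\simeq(Z^\vee)^{hC_2}=(Z_{hC_2})^\vee$, and it pairs each orbit of cells with the orbit of dual cells. Apply this to $Z=Y(F)\wedge S^{l-l\lambda}$.
\end{proof}

\section{Odd Khovanov homology}

\subsection{The sign class of a link diagram}

Let $D$ be a diagram of $L$ with $n$ crossings, $n_-$ of them negative, and let $F=\coprod_jF^j$ be the odd Khovanov functor of \cite[\S 5.1]{SSS}. Set $\X_l^j(L)=\Sigma^{-n_-}\X_l(F^j)$. This is a link invariant for every $l\in\Z$, since the $C_2$-spectrum $\Sigma^{-n_-}Y(F^j)$ is one \cite[Thm.1.5, Thm.1.7]{SSS}. We now describe $Q=Q(F)$.

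A vertex is a state $v\in\{0,1\}^n$ together with a label $1$ or $x$ on each circle of its smoothing. An edge of the cube involves three circles. We call the two which occur in the same state the \emph{lobes}, and the third the \emph{trunk}. For fixed labels on all other circles there are three edges of $Q$ over it, namely
\[
(1,1)\to1,\quad (x,1)\to x,\quad(1,x)\to x
\]
for a merge, and
\[
x\to(x,x),\quad 1\to(1,x),\quad1\to(x,1)
\]
for a split. In each case exactly one of the three circles is an incoming $x$ or an outgoing $1$. We call it the \emph{root} of the edge.

To define the signs, order the circles of each state and identify a vertex with the ordered exterior product of its circles labelled $x$. A merge induces the natural map of exterior algebras, and a split is left multiplication by the difference of the two lobes. These maps are then multiplied by signs which only depend on the edge of the cube, given by an edge assignment of type X or Y \cite{ORS}.

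A path of two edges lies in a unique square. The opposite side of the square is determined by the two endpoints, unless one circle splits and merges again in both orders. In such a \emph{ladybug} square the two circles of one intermediate state are matched with those of the other, and matched circles carry the same label. The matching is that of \cite{LS}, see \cite[Prop.5.3]{SSS}: follow a surgery arc to either end, turn right onto an arc of the initial circle, and match the two circles containing this arc. For the other type of edge assignment one always turns left.

Let $p$ be a point of $D$ away from the crossings. If the circle through $p$ is labelled $1$ in $y$, let $y^p$ be the vertex with this label changed to $x$. If $e\colon y\to y'$ is an edge and both $y^p$ and $y'^p$ are defined, there is an edge $e^p\colon y^p\to y'^p$. Let $k_p(y)$ be the number of circles labelled $x$ which precede the circle through $p$.

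\begin{lemma}\label{lm:recognize}
Let $\sigma'$ be a $1$-cocycle on $Q$. Assume that
\begin{equation}\label{eq:rule}
\sigma'(e^p)+\sigma'(e)=k_p(y)+a_p(y)+k_p(y')+a_p(y')
\end{equation}
whenever $e^p$ is defined, where $a_p(y)\in\F_2$ only depends on the state of $y$ and on its circle through $p$. Then $[\sigma']=w$. Conversely, $w$ has a representative satisfying (\ref{eq:rule}) with $a=0$.
\end{lemma}

\begin{proof}
Left multiplication by the circle through $p$ commutes with merges and anticommutes with splits. Let $k(y)$ be the total number of labels $x$. The coboundary of $y\mapsto\binom{k(y)}{2}$ is $k(y)$ on a split starting at $y$, and $0$ on a merge. Adding it to $\sigma$ gives a cocycle $\sigma_0$ which satisfies (\ref{eq:rule}) with $a=0$.

Add to $\sigma'$ the coboundary of the function which sums $a$ over the circles labelled $x$. Then $\sigma'$ also satisfies (\ref{eq:rule}) with $a=0$, so $\sigma'+\sigma_0$ has the same value on $e$ and $e^p$. Such changes connect all edges over a given edge of the cube, so $\sigma'+\sigma_0$ is pulled back from a cochain on $[0,1]^n$. Every $2$-face of the cube lifts to $Q$. Hence this cochain is a cocycle, and therefore a coboundary.
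\end{proof}

\subsection{Particles}

We will describe $w$ by motions of positive and negative particles in the plane, in the spirit of \cite{McD}.

Let $D\subset\C$, and give it the checkerboard colouring in which the unbounded region is white. We assume that near each crossing $D$ is a similar copy of a fixed model, consisting of the two diagonals with smoothings that are symmetric in both coordinate axes. The smoothing which joins the black quadrants is called \emph{black}, and the other one \emph{white}. A crossing is \emph{special} if its $0$-smoothing is black, and \emph{ordinary} otherwise. At each crossing $c$ fix a unit vector $t_c$ along the axis through the black quadrants.

Orient all circles of all states with black on the left, or all with black on the right. A ladybug has one special and one ordinary crossing, and the surgery arc of the special one lies in the black region. So we can choose between the two conventions in such a way that
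\begin{equation}\label{eq:ladybug}
\parbox{.82\textwidth}{two circles in a ladybug are matched if they share an arc directed away from the special crossing.}
\end{equation}

For a circle $C$ let $\tau(C)=1$ if the region just inside $C$ is black, and $\tau(C)=-1$ otherwise. Call $C$ \emph{charged} in the vertex $y$ if $\tau(C)=1$ and $C$ is labelled $x$, or if $\tau(C)=-1$ and $C$ is labelled $1$. Let $P(y)$ be the configuration with a particle of charge $\tau(C)$ at a chosen point of each charged circle $C$, and a particle of charge $-1$ at each special crossing which has its $1$-smoothing.

Each negative particle carries a unit vector $t$. On a circle it is the tangent vector, and at a crossing $c$ it is $t_c$. For particles $z_1,\ldots,z_m$ with charges $n_i=\pm1$, let $\Psi\in S^1$ be the phase of the Vandermonde type product
\[
\prod_{i<j}(z_i-z_j)^{n_in_j}\prod_{n_i=-1}t_i .
\]
Renumbering the particles multiplies $\Psi$ by the sign of the permutation, so $\Psi^2$ does not depend on the numbering. We consider three kinds of moves.
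\begin{itemize}
\item[(S)] A particle slides along its circle.
\item[(C)] Two particles of opposite charge on one circle slide together and cancel, or such a pair is created.
\item[(H)] A special crossing $c$ changes from its $0$- to its $1$-smoothing. If this is a merge, a negative particle moves straight to $c$ from the nearest point of one lobe. If it is a split, a pair is created at $c$, and the positive particle moves straight to the nearest point of one lobe.
\end{itemize}
The function $\Psi^2$ is continuous under these moves. In (H) this is because $t$, respectively $z-c$, is parallel to $t_c$. In (C), number the pair consecutively with the particle which is ahead on the oriented circle first. Then $t/(z_i-z_{i+1})$ has limiting phase $1$, and $\Psi$ itself is continuous.

The lobes of an edge either lie side by side, or they are nested, with an \emph{inner} and an \emph{outer} lobe. A lobe which is not outer has $\tau=1$ exactly if the lobes belong to the white smoothing. The three circles have the same value of $\tau$, except that an inner lobe has the opposite value. From this we read off Table \ref{tab:charged}.

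\begin{table}[ht]
\begin{tabular}{|l|l||l|l|}
\hline
Lobes & Root & Ordinary crossing & Special crossing\\
\hline\hline
side by side & trunk & none & all three\\
 & a lobe & this lobe and the trunk & the other lobe\\
\hline
nested & trunk & outer lobe and trunk & inner lobe\\
 & outer lobe & none & all three\\
 & inner lobe & both lobes & trunk\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{\label{tab:charged}The charged circles among the three circles of an edge.}
\end{table}

Call an edge \emph{exceptional} if its root is an inner lobe.

\begin{definition}
An \emph{admissible path} for an edge $e\colon y\to y'$ leads from $P(y)$ to $P(y')$ by the following moves, preceded and followed by slides.

Assume that $e$ is not exceptional. If the crossing is special, perform (H) with a charged lobe that is not outer. For either kind of crossing, if the trunk is charged there is exactly one charged lobe not used in (H). Let a particle rest at a point common to this lobe and the trunk.

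If $e$ is exceptional, let $e_0$ be the edge over the same edge of the cube, and with the same labels on the other circles, whose root is the trunk. Exactly one of the inner lobe and the trunk is charged in $e_0$. Call it $C$. Perform the moves for $e_0$ with an \emph{extra particle} of charge $-\tau(C)$ resting at a point common to the inner lobe and the trunk. In the state containing $C$, cancel the extra particle by sliding the other particle on $C$ forward until they meet. If this is the initial state, the cancellation is run in reverse.
\end{definition}

Fix an admissible path for every edge of $Q$.

\subsection{Linking numbers}

For a vertex $y$ let $B_y$ and $W_y$ be the black and white parts of the complement of its circles in $S^2=\C\cup\{\infty\}$. Changing a white smoothing to a black one enlarges $B_y$ and shrinks $W_y$. We weight particles by their charges and define two $0$-chains.
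\begin{itemize}
\item The chain $D_b(y)$ in $B_y$ consists of the particles on circles, pushed slightly to the black side, and of a charge $+1$ at each special crossing which has its $0$-smoothing.
\item The chain $D_w(y)$ in $W_y$ consists of the particles on circles, pushed slightly to the white side, and of the particles at crossings.
\end{itemize}
The trajectories of the path for $e\colon y\to y'$ form a $1$-chain. Pushing it to the black side gives a chain $z_e$ in the larger of $B_y$ and $B_{y'}$ with $\partial z_e=D_b(y')-D_b(y)$. Pushing it to the white side shows that $D_w(y)$ and $D_w(y')$ are homologous in the larger of $W_y$ and $W_{y'}$.

For a cube $q$ of $Q$ let $y_q$ be its vertex with the most black smoothings. Define $\kappa\in C^2(Q;\Z)$ by
\[
\kappa(q)=\lk\Big(\sum_{e\subset\partial q}\pm z_e,\ D_w(y_q)\Big),
\]
where the signs are those of the oriented boundary, and $\lk$ is the winding number of a $1$-cycle around a $0$-chain. More generally, a loop $\gamma$ of moves among the states of $q$ gives a cycle $z_\gamma$, and we define its \emph{defect} by
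\[
d(\gamma)=\deg(\Psi^2\circ\gamma)-2\lk(z_\gamma,D_w(y_q)).
\]
The defect is additive. It does not change if $q$ is replaced by a face containing $\gamma$, as the two chains $D_w$ are then homologous in the complement of $z_\gamma$.

Consider a particle of charge $n_i$ which rests at $z_i$ throughout $\gamma$, on a circle or at a crossing not involved in $\gamma$. It contributes $2n_i\lk(z_\gamma,z_i)$ to both terms of $d(\gamma)$. We may therefore erase such particles and circles, keeping the colours along the rest of the diagram. The defect is invariant under isotopy of what remains, and it changes sign under reflection.

\begin{lemma}\label{lm:choices}
\begin{enumerate}
\item Sliding a particle of $P(y)$ once around its circle has defect $0$.
\item Let an uncharged circle $C$ carry two particles of opposite charge. Cancel them by sliding the one of charge $\tau(C)$ either forward or backward. The loop formed by the first path and the reverse of the second has a defect which does not depend on $C$ or $\tau(C)$.
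\item Two admissible paths for the same edge form a loop of defect $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) we may assume that there is a single round circle.

(1) Slide counterclockwise. If $\tau=1$, then $\Psi=1$, and $z_\gamma$ lies inside the circle while $D_w$ lies outside. If $\tau=-1$, then $\Psi^2=t^2$ has degree $2$, and the linking number is $(-1)(-1)=1$.

(2) Here $D_w=0$, and $\Psi^2$ is the phase of $t^2/(z_+-z_-)^2$. This only depends on the relative position of the particles. Changing $\tau(C)$ changes both the moving particle and the forward direction, so the relative motion stays the same.

(3) A resting particle can be moved along the common part of a lobe and the trunk either before or after the smoothing changes, with homotopic results. For an exceptional edge the cancellation varies continuously with the resting points. So by (1), the choices of slides and resting points do not matter.

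The only other choice is the lobe used in (H), when the lobes lie side by side and are both charged. Isotope the resulting one-crossing diagram so that a reflection preserves each lobe. This reflection changes the loop only in its slides and resting points. Hence $d=-d$.
\end{proof}

\begin{proposition}\label{prop:squares}
The degree of $\Psi^2$ around the boundary of a square $q$ is $2\kappa(q)$.
\end{proposition}

\begin{proof}
We have to show that the boundary loop $\gamma$ has defect $0$. By Lemma \ref{lm:choices} we may choose the positions of the particles and the admissible paths as we like. Smooth all crossings except the two which vary in $q$.

If these two lie in different components of the resulting diagram, use the same moves on opposite edges. Then $z_\gamma=0$, and $\Psi^2$ extends over the square, so $d(\gamma)=0$.

Otherwise erase the other components. A connected diagram with two crossings either has two nugatory crossings, or it has the shadow shown in Figure \ref{fig:hopf}. In the first case it is isotopic to a diagram which is symmetric in a line through both crossings, and the reflection preserves every circle of every state. In the second case two of the states have a single circle. The other two are $\{A,A'\}$ and $\{I,O\}$, where we name circles after the regions they bound. The reflection in the line through both crossings exchanges $A$ and $A'$ and preserves the other circles.

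\begin{figure}[ht]
\begin{tikzpicture}[scale=1.25]
\draw (-0.6,0) circle (1);
\draw (0.6,0) circle (1);
\draw[ultra thick] (0,0.8) arc (126.87:233.13:1);
\draw[ultra thick] (0,-0.8) arc (-53.13:-150:1);
\node at (-1.2,0.25) {$A$};
\node at (1.1,0.25) {$A'$};
\node at (0,0) {$I$};
\node at (2.1,0.25) {$O$};
\node at (-0.62,-0.2) {$J_0$};
\node at (0,1.03) {$a$};
\node at (0,-1.05) {$b$};
\end{tikzpicture}
\caption{\label{fig:hopf}Two crossings which are not nugatory. The thick arc is $J$, and $J_0$ is its part between $A$ and $I$.}
\end{figure}

\emph{Case 1: the crossings are nugatory, or $A$ and $A'$ have the same label.} The reflection preserves all labels and reverses the orientations of the circles. So it turns $\gamma$ into a loop which is admissible, except that all cancellations are done backward.

The two sides of the square contain the same number of special splits. Indeed, a nugatory crossing is a split on both or on neither of its edges. If $A$ and $A'$ have the same label, then $q$ is not a ladybug, the crossings are of the same kind, and each side has one split. Now the number of negative particles only changes through special splits and moves (C). Hence the moves (C) in $\gamma$ create as many pairs as they cancel. By Lemma \ref{lm:choices}(2), doing all of them backward leaves the defect unchanged. Therefore $d(\gamma)=-d(\gamma)$.

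\emph{Case 2: $A$ and $A'$ have different labels.} Exactly one of them is charged, say $A$.

We claim that $d(\gamma)=0$ if $\gamma$ takes place along one embedded arc. By this we mean that every special crossing of $q$ is an endpoint of the arc, and that particles only leave the arc near these endpoints in order to perform (H). In this situation $z_\gamma$ lies in a simply connected subset of $B_{y_q}$, so the linking number is $0$. To find the degree of $\Psi^2$, deform the arc to a straight segment. It leaves a special crossing $c$ at an angle $\theta=\pm\pi/4$ to the line spanned by $t_c$. In a merge, the passage from the segment to $c$ turns $t^2$ through $-2\theta$. In a split, the passage from $c$ to the segment turns $(z-c)^{-2}$ through $-2\theta$. All other factors stay close to fixed directions and have no net turning. Each crossing occurs once on each side of the square, so the degree is $0$. This proves the claim, and it remains to find such a loop.

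Assume that $q$ is not a ladybug. The circle in a one-circle state is then the root of exactly one of its two edges. The edges at $\{A,A'\}$ have a lobe as root, so the edges at $\{I,O\}$ have the trunk as root. If both crossings are ordinary, Table \ref{tab:charged} shows that one particle can rest between $A$ and $O$ all the time. If both are special, only $A$ and $I$ are charged, and $\gamma$ can be taken along $J_0$.

Finally let $q$ be a ladybug, with $a$ special and $b$ ordinary. Let $J$ be the arc on the circle $A$ shown in Figure \ref{fig:hopf}. On the side of the square through $\{A,A'\}$, the particle on $A$ rests on $J$ when $b$ changes, and it travels along $J$ for the move (H) at $a$. For the other side note that $\tau(A)=\tau(O)=-\tau(I)$, and that $I$ and $O$ have different labels.

If $J_0$ is directed away from $a$, then $I$ has the label of $A$ by (\ref{eq:ladybug}). So neither $I$ nor $O$ is charged, and the edge changing $a$ is exceptional. Put its extra particle on $J_0$. The other particle reaches it by sliding forward from $a$, that is, along $J_0$.

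If $J_0$ is directed towards $a$, then $O$ has the label of $A$. So $I$ and $O$ are both charged, and the edge changing $b$ is exceptional. Its extra particle is the one on $I$. Put it on $J_0$, and put the particle on $O$ on the rest of $J$. The latter reaches the former by sliding forward along $J$. The move (H) at $a$ uses the particle on $I$, which travels along $J_0$.

In both cases $\gamma$ takes place along $J$.
\end{proof}

\begin{proposition}\label{prop:square}
The cochain $\kappa$ is a cocycle, and its class reduces to $w^2$ modulo $2$.
\end{proposition}

\begin{proof}
Number the particles of $P(y)$ in the order of their circles, followed by those at crossings, and choose an argument $\vartheta(y)$ of $\Psi(P(y))$. Continuing $2\vartheta(y)$ as an argument of $\Psi^2$ along $e\colon y\to y'$ gives $2\vartheta(y')+2\pi r(e)$ with $r(e)\in\Z$. By Proposition \ref{prop:squares} we have $\delta r=2\kappa$. So $\sigma'=r\bmod2$ is a cocycle, and $\kappa$ reduces to $\Sq^1[\sigma']=[\sigma']^2$. By Lemma \ref{lm:choices}(3), $\sigma'$ does not depend on the admissible paths. It remains to verify (\ref{eq:rule}).

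Let $m_p(y)$ be the number of charged circles preceding the circle through $p$. Modulo $2$ this is $k_p(y)+a_p(y)$, where $a_p(y)$ counts the preceding circles with $\tau=-1$. The configurations $P(y)$ and $P(y^p)$ differ by one particle, and moving it to the front of the numbering multiplies $\Psi$ by $(-1)^{m_p(y)}$. The same holds for $y'$. So we need that $e$ and $e^p$ have the same sign once these particles are numbered first.

If the circles through $p$ in the two states have the same $\tau$, a path for one of $e$ and $e^p$ is obtained from a path for the other by adding a particle resting at $p$. This multiplies $\Psi$ by a continuous function, so the signs agree. Otherwise $p$ lies on an inner lobe, and the two edges are an exceptional edge and its $e_0$. The same argument applies to the extra particle. In the additional move (C) it is numbered first, its partner is second, and it is ahead of its partner. So $\Psi$ is continuous there as well.
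\end{proof}

\subsection{The fourth power of the sign class}

Let $\cP$ be the category whose objects are the cubes of $Q$, with an arrow $q\to q'$ if $q'$ is a face of $q$. Its nerve is the barycentric subdivision of $Q$. Let $\mathbf B(q)$ be the set of black regions at the vertex of $q$ with the most white smoothings, and let $\mathbf W(q)$ be the set of white regions at $y_q$. Each region in $\mathbf B(q)$ is disjoint from each region in $\mathbf W(q)$. Regions grow along arrows, so $\mathbf B$ and $\mathbf W$ are functors from $\cP$ to finite sets. The total charges of $D_b$ and $D_w$ in each region define elements
\[
D_b\in\lim_{\cP}\Z[\mathbf B],\qquad D_w\in\lim_{\cP}\Z[\mathbf W].
\]
Let $E=\tau_{\leq1}\mathbb S$ be the first Postnikov truncation of the sphere spectrum. It is a ring spectrum with $\pi_0=\Z$, $\pi_1=\F_2$ and $k$-invariant $\Sq^2$.

\begin{lemma}\label{lm:lift}
The elements $D_b$ and $D_w$ lift to $\pi_0\holim_{\cP}(E\wedge\mathbf B_+)$ and $\pi_0\holim_{\cP}(E\wedge\mathbf W_+)$.
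\end{lemma}

\begin{proof}
Let $\Pic$ be the groupoid of $\Z$-graded free abelian groups of rank one, with the tensor product and the Koszul sign rule. This is the standard model for $E$. For a finite set $S$, the spectrum $E\wedge S_+$ corresponds to $\Pic^S$, and maps of sets act by tensoring over their fibres. So for $D_w$ we need an object of $\Pic^{\mathbf W(q)}$ with the given degrees for every $q$, together with isomorphisms along arrows which are compatible with composition.

Give each particle a copy of $\Z$ in the degree of its charge, and let $\ell(y)$ be the tensor product over $P(y)$. A numbering determines a generator of $\ell(y)$, which depends on the numbering in the same way as $\Psi$. So continuation of $\Psi$ defines an isomorphism $\ell(y)\cong\ell(y')$ for each edge. These commute around squares by Proposition \ref{prop:squares}. Each of them relabels particles and inserts or removes consecutive pairs, with signs determined by the moves alone. It is thus the identity on the factors of all particles which are neither on the three circles of the edge nor at its crossing.

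Grouping the factors of $\ell(y)$ by the regions containing the terms of $D_w(y)$ gives an object of $\Pic^{\mathbf W(y)}$. The particles affected by an edge all belong to one white region at its white end, namely the one containing the crossing. So the isomorphism refines to one for each white region at this end.

The refined isomorphisms still commute around a square. Consider its vertex with two white smoothings. If both crossings lie in the same white region there, the two composites are the identity on all other regions. They agree because their total tensor products do. If the crossings lie in different regions, no circle meets both. Opposite edges then have the same moves, and the two crossings affect different regions.

Now assign to $q$ the object at $y_q$. For $q\to q'$ we reach $y_{q'}$ from $y_q$ by changing smoothings in $q$ from black to white. The resulting isomorphism does not depend on the order of the changes, which also gives compatibility with composition.

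For $D_b$, tensor every $\ell(y)$ with one line of degree $1$ for each special crossing, and cancel this line against the particle at that crossing whenever there is one. The factors now correspond to the terms of $D_b(y)$, and the same argument applies with the colours exchanged.
\end{proof}

\begin{theorem}\label{thm:w4}
For every link diagram we have $w^4=0$ in $H^4(Q;\F_2)$.
\end{theorem}

\begin{proof}
For $(\rho,\rho')\in\mathbf B(q)\times\mathbf W(q)$, remove from $S^2$ the component of $S^2-\rho$ which contains $\rho'$. What is left is an open disc $\Delta(\rho,\rho')$ that contains $\rho$ and misses $\rho'$. These discs grow along the arrows of $\cP$. We construct a map
\[
g\colon\hocolim_{\cP}(\mathbf B\times\mathbf W)\to S^2
\]
which sends each simplex into the disc of its last vertex. Send a vertex $(q,\rho,\rho')$ to a point of $\rho$, and an edge to a path in the black region of its last vertex, making both choices independently of $\rho'$. Since the discs are contractible, we can extend over the higher simplices.

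The product of the two lifts in Lemma \ref{lm:lift} lies in $\pi_0\holim_{\cP}E\wedge(\mathbf B\times\mathbf W)_+$. Using $g$ we map it to
\[
\pi_0\holim_{\cP}(E\wedge S^2)=E^2(Q).
\]
Let $\kappa'\in H^2(Q;\Z)$ be the image of this element. As it lifts to $E^2(Q)$, its reduction modulo $2$ is annihilated by $\Sq^2$. We claim that $\kappa'=\pm[\kappa]$. By Proposition \ref{prop:square} this gives $w^4=\Sq^2(w^2)=0$.

The $1$-skeleton is mapped into $\C$, so we can represent the generator of $H^2(S^2)$ by the local degree at $\infty$. A $2$-simplex starting at $(q,\rho,\rho')$ misses $\rho'$. Its degree at $\infty$ is therefore minus the winding number of its boundary around $\rho'$. To evaluate $\kappa'$ on a triangle starting at $q$, we weight these numbers by the charges of $\rho$ and $\rho'$ and add them. When we sum over the eight triangles of a square $q$, the interior edges cancel, and we obtain
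\[
-\lk\Big(\sum_{e\subset\partial q}\pm z'_e,\ D_w(y_q)\Big).
\]
Here $z'_e$, for $e\colon y\to y'$, is a chain in $B_{y_e}$ with $\partial z'_e=D'_b(y')-D'_b(y)$, and $D'_b(y)=D_b(y)+\partial h_y$ for some chain $h_y$ in $B_y$. Up to the overall sign, this cocycle differs from $\kappa$ by the coboundary of
\[
e\mapsto\lk\big(z'_e-z_e-h_{y'}+h_y,\ D_w(y_e)\big).
\]
This proves the claim.
\end{proof}

\section{Applications}

\subsection{Bockstein homomorphisms}

\begin{proof}[Proof of Theorem \ref{thm:bock}]
Theorem \ref{thm:w4} and Lemma \ref{lm:action} give $\beta^4=0$. Since $\beta_e^2=\beta_o^2=0$, this says that the two alternating words of length four are equal. Call this operation $\omega$. All longer words vanish, so the algebra is spanned by $1$, by $\omega$, and by two alternating words in each of the lengths $1$, $2$ and $3$.

Words of different lengths have different homological degrees. A non-trivial combination of spanning words of one length can be multiplied on the left by a word to give $\omega$. So the eight elements are linearly independent provided that $\omega\neq0$. By \cite[Ex.3.7]{PS} this holds for the knot $10_{124}\#10_{124}$.
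\end{proof}

Putyra and Shumakovitch also study operations $\varphi_{eo}$ and $\varphi_{oe}$ between integral even and odd Khovanov homology. If $\pi$ denotes reduction modulo $2$ and $\tilde\beta_e,\tilde\beta_o$ are the integral Bocksteins, these are $\varphi_{eo}=\tilde\beta_o\pi$ and $\varphi_{oe}=\tilde\beta_e\pi$, see the proof of \cite[Prop.4.1]{PS}.

\begin{corollary}
Both alternating compositions of length five of $\varphi_{eo}$ and $\varphi_{oe}$ vanish.
\end{corollary}

\begin{proof}
One of them is $\tilde\beta_o\beta_e\beta_o\beta_e\beta_o\pi=\tilde\beta_o\beta_o\beta_e\beta_o\beta_e\pi$, and $\tilde\beta_o\beta_o=0$. For the other, exchange the subscripts.
\end{proof}

\subsection{Steenrod squares}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The formula for $\Sq_{(l)}$ is Proposition \ref{prop:thom}, and $(1+\beta)^4=1+\beta^4=1$ by Theorem \ref{thm:bock}. For $T(3,4)$ we have $\beta^2\neq0$ on $\Kh^{2,11}$ by \cite[Ex.3.3]{PS}. As $\Sq^1_{(l)}+\Sq^1_{(l+1)}=\beta$ and $\Sq^2_{(l)}+\Sq^2_{(l+2)}=\beta^2$, the four actions are different for this knot. Finally, $\beta\Sq^1=\beta_o\beta_e$ and $\beta\Sq^1+\beta^2=\beta_e\beta_o$. The formulas for Sch\"utz's operations now follow from the equalities $\Sq^2_1=\Sq^2_{(1)}$ and $\Sq^2_0=\Sq^2_{(3)}$ of \cite[Thm.1.6]{Raj}.
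\end{proof}

\begin{remark}
The cube complex of the reduced functor is a subcomplex of $Q$. So the formula for $\Sq_{(l)}$, the relation $\beta^4=0$ and the periodicity also hold for reduced Khovanov homology.
\end{remark}

\subsection{Split unions}

On $\Kh(L\sqcup L';\F_2)=\Kh(L;\F_2)\otimes\Kh(L';\F_2)$ the operation $\Sq$ satisfies the Cartan formula \cite[Thm.1]{LLS}, and $\beta$ acts as $\beta\otimes1+1\otimes\beta$ \cite[Cor.3.6]{PS}. Theorem \ref{thm:main} therefore gives
\begin{equation}\label{eq:split}
\Sq_{(l)}=\left(\frac{1+\beta\otimes1+1\otimes\beta}{(1+\beta)\otimes(1+\beta)}\right)^{l}\circ\big(\Sq_{(l)}\otimes\Sq_{(l)}\big).
\end{equation}
For odd $l$, the Cartan formula for $\Sq^2_{(l)}$ thus fails by exactly $\beta\otimes\beta$. This accounts for the non-trivial squares which Sch\"utz computed for $T(2,3)\sqcup T(2,3)$ in \cite[\S 5.2]{Sch}. The odd spectra of $T(2,m)\sqcup T(2,n)$ are studied further in \cite{Kar}. For $l=2$ the failure first appears in degree four.

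\begin{corollary}
For $K=T(3,4)$ the spectra $\X_2(K\sqcup K)$ and $\X_2(K)\wedge\X_2(K)$ are not equivalent.
\end{corollary}

\begin{proof}
The spectrum $\X_2(K)$ is a wedge of Moore spectra \cite[Thm.1.1]{Raj}, so $\Sq^4$ vanishes on the smash product. For $l=2$ the first factor in (\ref{eq:split}) is $1+\beta^2\otimes\beta^2$. Hence $\Sq^4_{(2)}=\beta^2\otimes\beta^2\neq0$ for $K\sqcup K$.
\end{proof}

\subsection{Spanier--Whitehead duality}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\overline D$ be obtained from $D$ by changing all crossings, and let $\overline F$ be its functor. The state $\bar v$ of $\overline D$ has the same circles as the state $v$ of $D$, and we order them in the same way. Give $\overline D$ the type of edge assignment for which the ladybug matchings of the two diagrams agree. The type does not affect the link invariants \cite[Thm.1.7]{SSS}. Exchanging the labels $1$ and $x$ then identifies $\overline F^j$ with $(F^{-j})^\dagger$, apart from the signs.

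Under this exchange, $k_p$ changes modulo $2$ by the total number of circles preceding the one through $p$, and this number does not depend on the labels. By Lemma \ref{lm:recognize} the two sign classes agree. Hence the doubles of $\overline F^j$ and $(F^{-j})^\dagger$ are equivariantly isomorphic. Since $\overline D$ has $n-n_-$ negative crossings, Proposition \ref{prop:dual} gives
\[
\X^j_l(\overline L)\simeq\Sigma^{n_--n}\,\Sigma^n\X_{-l}(F^{-j})^\vee=\X_{-l}^{-j}(L)^\vee,
\]
and the induced pairing of the Khovanov complexes over $\F_2$ is the usual one.

Under Spanier--Whitehead duality, a Steenrod operation is adjoint to its conjugate. By Theorem \ref{thm:main} the actions for $l=-1$ and $l=-3$ are those for $l=3$ and $l=1$. The last statement follows because $\Sq^2$ is its own conjugate.
\end{proof}

By Theorem \ref{thm:dual}, the spectrum $\X_1(\overline L)$ is dual to $\X_3(L)$ if and only if $\X_{-1}(L)\simeq\X_3(L)$. So the first part of \cite[Qn.1.10]{Raj} is a special case of the following question, which remains open.

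\begin{question}[{\cite[Qn.1.8]{Raj}}]
Is $\X_l(L)\simeq\X_{l+4}(L)$ for every link $L$?
\end{question}

Theorem \ref{thm:main} shows that no Steenrod square can detect a counterexample.

\end{document}
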